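\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\expit}{expit}

\title{\bf Optimal Causal Discovery with Generalized Linear Models under Arbitrary Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article studies the recovery of a causal graph on $p$ binary, binomial, Poisson and Gaussian variables from $q$ instruments with unknown targets, when the distribution of the hidden confounders is unspecified. We propose a peeling algorithm that removes edges by reweighting the sample and never estimates a confounder. With continuous instruments, it recovers a graph of bounded degree exactly, in polynomial time, from $O(\beta^{-2}\log q)$ observations, where $\beta$ is the smallest nonzero coefficient. This bound does not depend on the depth of the graph, and it is minimax optimal when $q$ is polynomial in $p$. A discrete variable needs one valid instrument, with neither faithfulness nor a majority rule. For binomial networks, we also show that the number of equally spaced instrument levels required is exactly of order $\log(1/\beta)$: with that many the optimal sample size is attained, and with fewer the graph is not identifiable. These results improve on the graph recovery theorem of Wang, Shen and Pan, whose residual inclusion step, as we show, can select a wrong parent even with normal confounders.
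\end{abstract}

\section{Introduction}

Disease indicators and gene expression levels are often recorded as binary or count variables, and they usually share causes that were not measured. Genetic variants or randomized perturbations can serve as instruments for learning which variable acts directly on which. However, one seldom knows which variable an instrument acts on, or whether it acts on only one. This article determines how many observations, and how many instrument levels, are needed to recover the directed acyclic graph (DAG) when each variable follows a generalized linear model (GLM) and the confounders are arbitrary.

Most work on instruments with unknown targets concerns additive errors. Li et al.\ (2023) introduced peeling for linear models, and Chen et al.\ (2024) allowed confounders under a majority rule. Zou et al.\ (2025) treated partially linear models with independent instruments, and Zou et al.\ (2026) replaced valid instruments by heteroscedasticity. For discrete responses, Deng et al.\ (2026) gave finite-sample guarantees for GLM graphs without confounders, and Zhang and Li (2026) studied a confounded linear graph that is latent and observed through counts. None of these covers a confounded network in which discrete variables act on one another.

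The closest result is that of Wang et al.\ (2024), whose numbering we take from the arXiv version. Their Theorems 1 and 2 assert that their method, GAMPI, consistently recovers such a network. They assume normal confounders, local faithfulness, a bounded variance function, and a lower bound on every nonzero marginal coefficient of an instrument. The error bound in their proof grows exponentially with the depth of the graph. Moreover, the proof treats a response residual as an estimate of the confounder, which is only an approximation. Residual inclusion is known to be biased for discrete responses (Basu et al., 2017; Wan et al., 2018), and Appendix A shows that it can select the wrong parent.

We take a different route. Adding a multiple of $Y_k$ to a valid instrument of $Y_j$ changes the coefficient of the edge $Y_k\to Y_j$, and this shift can be carried out by reweighting the sample. We use it to remove all indirect paths between two variables, and then test the remaining edge. Offsetting a binary regressor by an exogenous one is an idea of Vytlacil and Yildiz (2007), which Han (2021) extended to sequences with a known order. Our inverse density weights and weighted derivatives follow Lewbel (2000) and Powell et al.\ (1989), and the removal of leaves follows Li et al.\ (2023). Our contributions are as follows.

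\begin{enumerate}
\item[(1)] We recover the graph, a valid instrument for each variable, and the direct effects in polynomial time from $O(\beta^{-2}\log q)$ observations (Theorem~\ref{thm:main}). Effects on a binary variable are recovered up to an unidentifiable scale. No moments of the confounders or responses are assumed, and the depth is unrestricted.
\item[(2)] We prove that a direct effect of an instrument cannot cancel an effect passing through a discrete variable (Lemma~\ref{lem:key}). This quantitative fact replaces both faithfulness and the majority rule.
\item[(3)] We give a matching lower bound on the sample size (Theorem~\ref{thm:lower}).
\item[(4)] We show that order $\log(1/\beta)$ instrument levels are necessary and sufficient for binomial networks (Proposition~\ref{prop:finite} and Theorem~\ref{thm:lattice}).
\end{enumerate}

Section 2 describes the model and its identifiability. Section 3 develops the method, Section 4 states its guarantees, and Section 5 discusses what remains open. The Appendix contains the example and the proofs.

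\section{Generalized Structural Equation Models}

\subsection{Graphs, Confounders, and Instruments}

We observe $n$ independent copies of $(X,Y)$, with instruments $X\in\mathbb R^q$ and primary variables $Y\in\mathbb R^p$. The hidden vector $h\in\mathbb R^p$ is independent of $X$, and its law is unknown. Given $(X,h)$, the density of $Y$ is
\begin{equation}\label{eq:model}
\prod_{j=1}^p f_j(Y_j\mid\eta_j),\qquad \eta_j=\sum_{k=1}^pU_{kj}Y_k+\sum_{l=1}^qW_{lj}X_l+h_j .
\end{equation}
Each $f_j(\cdot\mid\eta)$ is $\mathrm{Bin}(N_j,\expit\eta)$, $\mathrm{Poisson}(e^\eta)$ or $N(\eta,\sigma_j^2)$, where $\expit\eta=e^\eta/(1+e^\eta)$. The families and the $N_j$ are known, and $N_j=1$ gives a binary variable. Intercepts are absorbed in $h$.

The edge set $E=\{(k,j):U_{kj}\ne0\}$ is acyclic. We write $\pa(j)$, $\ch(j)$ and $\an(j)$ for the parents, children and ancestors of $j$, none of which includes $j$. A causal order lists parents before children. We call $j$ a \emph{target} of $X_l$ if $W_{lj}\ne0$, and $X_l$ is \emph{valid} for $Y_j$ if $j$ is its only target. Fix an integer $B\ge2$ and $\beta\in(0,1]$. A valid instrument is \emph{strong} if $|W_{lj}|\ge1/B$.

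\begin{assumption}\label{as:iv}
(A) Every nonzero entry of $U$ and $W$ has absolute value in $[\beta,B]$. Also $N_j\le B$ and $1/B\le\sigma_j\le B$.

(B) Every $Y_j$ has a strong valid instrument.

(C) If $Y_k$ is Gaussian and has a child, then more than half of the instruments targeting $k$ are strong and valid, and $|W_{lj}+W_{lk}U_{kj}|\ge\beta$ whenever $W_{lj}W_{lk}U_{kj}\ne0$.
\end{assumption}

Part (C) is a form of the majority and faithfulness conditions used for linear models. Nothing like it is asked of discrete variables, and $W$ need not be sparse.

The graph enters our bounds only through an integer $\Delta$ that satisfies one of two conditions:
\begin{itemize}
\item[(out)] $|\ch(k)\cap\an(j)|<\Delta$ for all $k,j$;
\item[(in)] $|\pa(j)|<\Delta$ for all $j$, and every variable with a child is binomial.
\end{itemize}
The algorithm has one version for each. Condition (out) covers bounded out-degree, a bounded number of ancestors, and all polytrees. Put $L=2+2B^2$ under (out) and $L=2+2\Delta B^3$ under (in).

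\subsection{Identifiability}

Identifiability depends on the number of values the instruments take. With infinitely many, our main theorem implies that no valid instrument is needed.

\begin{proposition}[Infinitely many levels]\label{prop:rank}
Suppose that the support of $X$ contains a product of $q$ infinite bounded sets. Among models \eqref{eq:model} in which $W$ has rank $p$ and no Gaussian variable has a child, the law of $(X,Y)$ determines $E$.
\end{proposition}

With finitely many, even known valid instruments do not suffice.

\begin{proposition}[Finitely many levels]\label{prop:finite}
Let $Y_1,Y_2,Y_3$ be binary, $W=I_3$, and let each $X_l$ take values in a finite set $\mathcal X$. Let $U_{12}=U_{23}=u\notin\mathcal X-\mathcal X$, and let $U_{13}$ be the only other entry that may be nonzero. There is $\delta_0>0$ with the following property. For $|\delta|\le\delta_0$, the model with $U_{13}=\delta$ and $h\sim N(0,I_3)$ gives the same law of $(X,Y)$ as a model with $U_{13}=0$ in which each $h_j$ is standard normal.

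If $\mathcal X=K^{-1}\mathbb Z\cap[-L,L]$ for a positive integer $K$, and $u=1+1/(2K)$, one may take $\delta_0=e^{-CK}$, where $C$ depends only on $L$.
\end{proposition}

\section{Method}

\subsection{Removing Edges by Shifting Instruments}

Proposition~\ref{prop:finite} shows that some condition on the law of $X$ is unavoidable. We use the following one, and return to discrete instruments in Theorem~\ref{thm:lattice}.

\begin{assumption}\label{as:design}
For a constant $R$, one of the following holds.

(A) For every $S\subset\{1,\dots,q\}$ with $|S|\le\Delta+1$, there are a known function $0\le r_S\le R$ and a probability law $\nu_S$ such that
\begin{equation}\label{eq:design}
r_S(x)\,\P_X(dx)=1\{x_S\in[-L,L]^S\}\,dx_S\,\nu_S(dx_{-S}).
\end{equation}

(B) The $X_l$ are independent, with unknown densities $\pi_l$ that are $R$-Lipschitz and at least $1/R$ on $[-L,L]$.
\end{assumption}

Case (A) allows dependent instruments. For example, let $X\sim N(0,\Sigma)$, where $\Sigma$ is known and has eigenvalues in $[1/B,B]$. One may take for $\nu_S$ the law of $X_{-S}$ given $\|\E(X_S\mid X_{-S})\|_2^2\le2B|S|$, an event of probability at least $1/2$. In case (B), \eqref{eq:design} holds with $r_S=\prod_{l\in S}1\{|x_l|\le L\}/\pi_l(x_l)$. We then estimate each $\pi_l$ by a histogram on half of the sample, as specified in the proof of Lemma~\ref{lem:conc}, and compute averages on the other half.

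Let $g_0(x)=\frac{35}{16}(1-4x^2)_+^3$, a $C^2$ density. The kernel $g$ is the convolution of $g_0$ with any probability law on $[-1/2,1/2]$. The choice $g=g_0$ serves everywhere except in Theorem~\ref{thm:lattice}.

Suppose that $k$ precedes $j$ in a causal order. The \emph{cut} for this pair is
\[
\cC_{kj}=\{(k,j)\}\cup
\begin{cases}
\{(k,i):i\in\ch(k)\cap\an(j)\}&\text{under (out)},\\
\{(m,j):m\in\pa(j),\ m\text{ comes after }k\}&\text{under (in)}.
\end{cases}
\]
It has at most $\Delta$ pairs and meets every directed path from $k$ to $j$.

Let $\cC$ be either $\cC_{kj}$ or empty. Attach a number $a_{mi}\in[-2B^2,2B^2]$ to each $(m,i)\in\cC$, and put $a_{mi}=0$ otherwise. Let $H$ be the set of second coordinates of $\cC$, and let $X_{l_i}$ be a valid instrument for each $i\in H$. For a further instrument $X_l$, set $S=\{l\}\cup\{l_i:i\in H\}$ and, for $|t|\le1$,
\begin{equation}\label{eq:M}
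M_t(\phi)=\E\Big[r_S(X)\,g(X_l-t)\prod_{i\in H}g\Big(X_{l_i}+\sum_ma_{mi}Y_m\Big)\,\phi\Big].
\end{equation}
The \emph{shifted model} $\widetilde\P_t$ is model \eqref{eq:model} with $U$ replaced by $\widetilde U_{mi}=U_{mi}-W_{l_ii}a_{mi}$ on $\cC$, and with a new law for the instruments: $X_l-t\sim g$, $X_{l_i}\sim g$ and $X_{-S}\sim\nu_S$, all independent. The law of $h$ is unchanged.

\begin{proposition}[Shifting]\label{prop:shift}
Let $\phi$ be a bounded function of $(Y,\eta)$. If $a=0$, or if $\phi$ vanishes when $|Y_k|>1$, then $M_t(\phi)=\widetilde\E_t\phi$.
\end{proposition}

Thus the choice $a_{mi}=a^*_{mi}:=U_{mi}/W_{l_ii}$ removes the edge $(m,i)$, whatever the confounders are.

\subsection{A Contrast for One Edge}

To keep the shifts bounded when $Y_k$ is not, we use only observations with $|Y_k|\le1$. Choose functions $\chi,\psi$ that vanish outside $[-1,1]$ and satisfy
\begin{equation}\label{eq:id}
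\frac{d}{d\eta}\E_\eta\chi(Y_k)=\E_\eta\psi(Y_k),
\end{equation}
where $\E_\eta$ refers to $f_k(\cdot\mid\eta)$. For Gaussian $Y_k$, take $\chi=g_0$ and $\psi=g_0'$. For discrete $Y_k$, take
\[
\chi(y)=1\{y=0\}+\kappa1\{y=1\},\qquad \psi(y)=-(1-\kappa)1\{y=1\},
\]
with $\kappa=1/N_k$ in the binomial case and $\kappa=0$ in the Poisson case. Identity \eqref{eq:id} is checked in Appendix B.4. With $T_j=1\{Y_j>0\}$, define
\begin{equation}\label{eq:D}
D(t)=\partial_tM_t\{\chi(Y_k)T_j\}-W_{lk}\,M_t\{\psi(Y_k)T_j\}.
\end{equation}
Once the indirect paths are removed, $D$ detects both an edge from $Y_k$ to $Y_j$ and an edge from $X_l$ to $Y_j$.

We need three more quantities, all evaluated at $t=0$. The first two use the empty cut:
\[
V_{lj}=\partial_tM_t(T_j),\qquad
w_{lk}=\frac{\partial_tM_t\{\chi^*(Y_k)\}}{M_t\{\psi^*(Y_k)\}},\qquad
V^k_{l|l'}=\partial_t\E\big[r_{\{l,l'\}}(X)g(X_l-t)g(X_{l'})T_k\big].
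\]
Here $(\chi^*,\psi^*)$ is $(\tanh,\tanh')$ for Gaussian $Y_k$ and $(\chi,\psi)$ otherwise. Hats denote sample versions, and $\widehat D$ uses $\widehat w_{lk}$ in place of $W_{lk}$. For binary $Y_k$ we have $\psi=0$, so $w_{lk}$ is not needed. The \emph{score} of $(l,k,j)$ is the maximum of $|\widehat D(t)|$ over a grid of mesh $n^{-1/2}$ in $[-1,1]$.

\subsection{Identifying Edges and Valid Instruments via Peeling}

The algorithm removes one leaf at a time. Before removing it, the algorithm finds its children and discards its invalid instruments. The median in Step 2 is the usual device under a majority rule (Windmeijer et al., 2019) and matters only for Gaussian variables.

\medskip
\noindent\textbf{Algorithm 1.} Given thresholds $\lambda_0$ and $\lambda$, start from $\cR=\{1,\dots,p\}$ and $\widehat E=\emptyset$. Repeat the following steps until $\cR$ is empty.
\begin{enumerate}
\item \textbf{(Leaf)} For $k\in\cR$, let $I_k$ consist of those $l$ such that $|\widehat V_{lk}|\ge\lambda_0$ and, for every $j\in\cR\setminus\{k\}$, both $|\widehat V_{lj}|$ and the score of $(l,k,j)$ with the empty cut are at most $\lambda$. Choose $k$ with $I_k\ne\emptyset$.
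\item \textbf{(Children)} Visit the removed variables $j$, the most recently removed first. Form $\cC_{kj}$ from $\widehat E$, and attach the earlier estimates $\widehat a_{mi}$ to its pairs other than $(k,j)$. Let $Q_l(a)$ be the score of $(l,k,j)$ when $a_{kj}=a$.
\begin{enumerate}
\item If $Q_l(0)\le\lambda$ for some $l\in I_k$, set $\widehat a_{kj}=0$.
\item Otherwise add $(k,j)$ to $\widehat E$. For $l\in I_k$, let $\widehat a^{(l)}$ minimize $Q_l$ over a grid of mesh $n^{-1/2}$ in $[-2B^2,2B^2]$. Let $\widehat a_{kj}$ be a median of those $\widehat a^{(l)}$ with $Q_l(\widehat a^{(l)})\le\lambda$.
\item In either case, delete from $I_k$ every $l$ with $Q_l(\widehat a_{kj})>\lambda$.
\end{enumerate}
\item \textbf{(Instrument)} Choose $l_k\in I_k$ with $|\widehat V^k_{l_k|l}|\ge\frac23|\widehat V^k_{l|l_k}|$ for all other $l\in I_k$.
\item \textbf{(Peeling)} Remove $k$ from $\cR$.
\end{enumerate}
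The algorithm reports failure if a step cannot be completed or a cut has more than $\Delta$ pairs. For fixed $B$ and $\Delta$, it uses $O(p^2qn^2+pq^2n)$ operations and evaluations of weights.

\section{Theory}

Our only distributional condition on the linear predictors is that they do not escape to infinity. Every single model satisfies it for some $\tau$.

\begin{assumption}[Tightness]\label{as:tight}
There is a nonincreasing function $\tau$ with $\tau(u)\to0$ as $u\to\infty$, such that $\P(|\eta_j|>u)\le\tau(u)$ for all $j$ and $u$.
\end{assumption}

\begin{theorem}[Reconstruction of the causal graph]\label{thm:main}
Under Assumptions \ref{as:iv}--\ref{as:tight}, there are positive constants $\lambda_0,c_1,C_1$, depending only on $(B,R,\Delta,\tau)$, for which the following holds. Let $\alpha\in(0,1/2)$ and $\epsilon=\sqrt{\log(q/\alpha)/n}$. If $C_1\epsilon\le\lambda\le c_1\beta$, then with probability at least $1-\alpha$:
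\begin{enumerate}
\item[(1)] $\widehat E=E$;
\item[(2)] each $X_{l_j}$ is valid for $Y_j$, and $|W_{l_jj}|\ge1/(2B)$;
\item[(3)] every edge satisfies $|\widehat a_{kj}-U_{kj}/W_{l_jj}|\le C_1\epsilon$, and also $|\widehat a_{kj}\widehat w_{l_jj}-U_{kj}|\le C_1\epsilon$ if $Y_j$ is not binary.
\end{enumerate}
In particular, $n\ge(C_1/c_1)^2\beta^{-2}\log(q/\alpha)$ observations suffice.
\end{theorem}

The exception in (3) is necessary. For each $\theta\in(0,1)$ there is a random variable $b$ with $\E\expit(z+b)=\expit(\theta z)$ for all $z$ (Wang and Louis, 2003). Hence the predictor $\eta_j$ of a binary variable can be replaced by $\eta_j/\theta+b$, with $b$ independent, without changing the law of the data.

Theorem~\ref{thm:main} requires a lower bound on direct effects only, which matters in deep graphs. Consider an unconfounded binary chain with unit coefficients. The marginal effect of the first instrument on the last variable is at most $4^{-(p-1)}$. A condition that places all marginal effects above the noise level therefore needs $n$ exponential in $p$, whereas Theorem~\ref{thm:main} needs $n=O(\log p)$.

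\begin{theorem}[Lower bound]\label{thm:lower}
Let $q\ge p\ge3$. Consider the binary models with $h=0$, $X\sim N(0,I_q)$, $W_{lj}=1\{l=j\}$, and a single edge, of weight $\beta$. If $n\le\frac12\beta^{-2}\log p$, every estimator has $\P(\widehat E\ne E)\ge1/2$ in one of these models.
\end{theorem}

Thus the minimax sample size is of order $\beta^{-2}\log p$ when $\log q=O(\log p)$. Arbitrary confounding, unknown targets and invalid instruments together cost only a constant factor. The next result shows that the instruments need not be continuous.

\begin{theorem}[Discrete instruments]\label{thm:lattice}
Let Assumptions \ref{as:iv} and \ref{as:tight} hold. Suppose that all $Y_j$ are binomial and that each instrument has at most $\Delta$ targets. For a positive integer $K$, let the $X_l$ be independent with known laws on $K^{-1}\mathbb Z$, giving mass at least $1/(RK)$ to each lattice point in $[-L,L]$. Use the weights
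\[
r_S(x)=\prod_{l\in S}\frac{1\{|x_l|\le L\}}{K\,\P(X_l=x_l)}
\]
and the kernel of Appendix B.6. Then Theorem~\ref{thm:main} holds with $\epsilon+e^{-K/(2B)}$ in place of $\epsilon$.
\end{theorem}

So $K\ge C\log(2/\beta)$ levels per unit length give the optimal sample size. Conversely, take uniform instruments and $\delta=\beta$ in Proposition~\ref{prop:finite}. Both models there meet the hypotheses of Theorem~\ref{thm:lattice}, with constants free of $K$ and $\beta$. Hence no sample size suffices when $K\le c\log(1/\beta)$.

\section{Discussion}

Shifting valid instruments makes it unnecessary to model or estimate the confounders. Estimation errors pass only within one cut, which is why the depth of the graph plays no role. The price, relative to the hypotheses of Wang et al.\ (2024), is a condition on the law of the instruments, so the two sets of hypotheses are not nested. Proposition~\ref{prop:finite} shows that such a price must be paid. In particular, one three-level genetic instrument per binary variable cannot separate a weak direct effect from arbitrary confounding.

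Three questions remain open. Our constants come from a compactness argument, and we do not determine their dependence on $\Delta$. We do not know whether bounded in-degree alone suffices with Poisson or Gaussian parents. Finally, our treatment of dependent instruments requires known weights.

\appendix

\section{An Example in Which Residual Inclusion Fails}

Let $Y_1,Y_2,Y_3$ be binary, and let the $X_l$ be independent and uniform on $\{-1,1\}$. Let $h_1=h_3$ and $h_2$ be two independent standard normal variables, and put
\[
\eta_1=X_1+h_1,\qquad\eta_2=uY_1+X_2+h_2,\qquad\eta_3=uY_2+uX_3+h_3 .
\]
Supply the constrained regression (8) of Wang et al.\ (2024) with the true ancestors, instruments and numbers of parents. It fits a logistic regression of $Y_3$ on $X_3$, one of $Y_1,Y_2$, and one or both of the response residuals $e_1,e_2$ from the earlier equations. We show that, for small $u>0$, its minimizer selects the non-parent $Y_1$.

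Consider the population problem at $u=0$. By symmetry, $e_j=Y_j-\frac12-(m-\frac12)X_j$ for $j=1,2$, where $m=\E\expit(1+h_1)\in(\frac12,1)$. The regression of $Y_3$ on $e_1$ alone has a coefficient $b>0$, because $\mathrm{Cov}(Y_3,e_1)>0$. Its residual $e=Y_3-\expit(be_1)$ is orthogonal to $e_1$, has mean zero by symmetry, and is independent of $(X_3,Y_2,e_2)$. By convexity, adding these three regressors does not lower the loss. On the other hand, with $G=\expit-\frac12$,
\[
\E[Y_1e]=(m-\tfrac12)\E[X_1e]=-(m-\tfrac12)\big\{mG(b(1-m))-(1-m)G(bm)\big\}<0,
\]
since $G(0)=0$ and $G$ is strictly concave on $(0,\infty)$. So adding $Y_1$ strictly lowers the loss.

All cell probabilities of $(X,Y)$ are positive, and the regressors are linearly independent. The minimal losses are therefore continuous in the cell probabilities. The strict inequality persists for small $u>0$, and it holds for the empirical frequencies with probability tending to one.

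\section{Technical Proofs}

Below, $c$ and $C$ are positive constants that depend only on $(B,R,\Delta,\tau)$ and may change between occurrences.

\subsection{Proof of Proposition~\ref{prop:rank}}

We use Theorem~\ref{thm:main}, whose proof does not rely on this proposition. For fixed $y_j$, the function $f_j(y_j\mid\cdot)$ is bounded and holomorphic on $|\mathrm{Im}\,\eta|<1$. Hence the conditional density of $Y$ given $X=x$, defined by \eqref{eq:model} for all $x\in\mathbb R^q$, is real analytic in $x$. It is also continuous in $(x,y)$. Two models with the same law of $(X,Y)$ thus have the same conditional density on the support of $X$. By the identity theorem, applied to one coordinate at a time, the densities agree for all $x$.

Let $W,W'$ belong to the two models, and choose $A,A'$ with $W^\top A=W'^\top A'=I_p$. In both models put $X=AZ+A'Z'$ with $(Z,Z')\sim N(0,I_{2p})$, and regard $(Z,Z')$ as the instruments. The two laws of $(Z,Z',Y)$ coincide. Now $Z_j$ is valid for $Y_j$ in the first model, and $Z'_j$ is valid in the second. Both satisfy Assumptions \ref{as:iv}--\ref{as:tight} and (out) with common constants. By Theorem~\ref{thm:main}, a single estimator returns each of the two edge sets with probability greater than $1/2$. The edge sets are therefore equal. \qed

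\subsection{Proof of Proposition~\ref{prop:finite}}

Let $\mathcal Z$ be the disjoint union $\mathcal X\cup(\mathcal X+u)$, and put $J=|\mathcal Z|$ and $b_z=e^{-z}$. Consider
\[
G(s)=\theta_*+\sum_{z\in\mathcal Z}\theta_z\expit(z+s).
\]
With $v=e^s$, the function $P(v)=G(s)\prod_z(v+b_z)$ is a polynomial of degree at most $J$, and
\begin{equation}\label{eq:res}
|P(-b_z)|=|\theta_z|\,b_z\prod_{z'\ne z}|b_{z'}-b_z|.
\end{equation}
So $G\mapsto\theta_z$ is a well-defined linear functional on a finite-dimensional subspace of $L^1[0,1]$. Let $\Lambda$ bound the norms of these functionals. By the Hahn--Banach theorem, there are functions $\varrho_z$ supported on $[0,1]$, with $|\varrho_z|\le\Lambda$, such that
\begin{equation}\label{eq:dual}
\int\varrho_z=0,\qquad\int\varrho_z(s)f(y\mid z'+s)\,ds=(2y-1)1\{z=z'\}\quad(z'\in\mathcal Z),
\end{equation}
where $f$ is the Bernoulli density.

With $h\sim N(0,I_3)$, let $d(x,y_1,y_2)$ be the change in $\P(y_1,y_2,1\mid x)$ when $U_{13}$ moves from $0$ to $\delta$. Then $|d|\le|\delta|$, and $\P(y_1,y_2,0\mid x)$ changes by $-d$. Add to the normal density of $h$ the function
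\[
\sum_{x\in\mathcal X^3}\sum_{y_1,y_2}d(x,y_1,y_2)(2y_1-1)(2y_2-1)\,\varrho_{x_1}(h_1)\,\varrho_{x_2+uy_1}(h_2)\,\varrho_{x_3+uy_2}(h_3).
\]
This function is supported on $[0,1]^3$, is bounded by $4J^3\Lambda^3|\delta|$, and integrates to zero in each coordinate. For $|\delta|\le c(J\Lambda)^{-3}$, the result is therefore a density with standard normal marginals. By \eqref{eq:dual}, in the model with $U_{13}=0$ the addition changes $\P(y\mid x)$ by exactly $(2y_3-1)d(x,y_1,y_2)$. This proves the first claim.

In the lattice case, $J=2(2LK+1)$ and the points of $\mathcal Z$ are at least $1/(2K)$ apart. Constants now depend only on $L$. If $i$ points of $\mathcal Z$ lie below $z$, the product in \eqref{eq:res} is at least
\[
(c/K)^{J-1}\,i!\,(J-1-i)!\ge\{c/(2K)\}^{J-1}(J-1)!\ge e^{-CK}.
\]
The Legendre polynomial of degree $m$ is bounded by $1$ on $[-1,1]$ and by $(2|v|)^m$ at real $v$ outside it. Expanding $P$ in these polynomials, rescaled to $[1,e]$, gives
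\[
|P(-b_z)|\le C^J\|P\|_{L^1[1,e]}\le C^J\|G\|_{L^1[0,1]}.
\]
Hence we may take $\Lambda=e^{CK}$, which proves the second claim. \qed

\subsection{Proof of Proposition~\ref{prop:shift}}

By \eqref{eq:design}, $M_t(\phi)$ is the integral of
\[
g(x_l-t)\prod_{i\in H}g\Big(x_{l_i}+\sum_ma_{mi}y_m\Big)\,\phi(y,\eta)\prod_{m=1}^pf_m(y_m\mid\eta_m)
\]
against $dx_S\,\nu_S(dx_{-S})\,\P(dh)\,dy$. By the choice of $L$, the integrand vanishes unless $x_S\in[-L,L]^S$, so we may integrate over all $x_S$. For fixed $y$, substitute $\widetilde x_{l_i}=x_{l_i}+\sum_ma_{mi}y_m$. Since $X_{l_i}$ is valid, it occurs only in $\eta_i$, and
\[
W_{l_ii}x_{l_i}+\sum_mU_{mi}y_m=W_{l_ii}\widetilde x_{l_i}+\sum_m\widetilde U_{mi}y_m .
\]
The matrix $\widetilde U$ respects the same causal order as $U$, so the integral equals $\widetilde\E_t\phi$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $F_j(\eta)$ be the probability of $Y_j>0$ under $f_j(\cdot\mid\eta)$. It is $1-(1+e^\eta)^{-N_j}$, $1-\exp(-e^\eta)$ or $\Phi(\eta/\sigma_j)$. In each case it is a distribution function with a positive density.

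For discrete $Y_k$, put $p_y(\eta)=f_k(y\mid\eta)$. Then
\begin{equation}\label{eq:rho}
\rho:=F_k'=-p_0'=\kappa p_1'+(1-\kappa)p_1 .
\end{equation}
Indeed, $-p_0'=p_1$ in the Poisson case. In the binomial case, with $s=\expit\eta$, we have $-p_0'=(1-s)p_1$ and $p_1'=(1-N_ks)p_1$. This proves \eqref{eq:id} for discrete variables. For Gaussian variables, \eqref{eq:id} holds for $(g_0,g_0')$ and $(\tanh,\tanh')$ because $\eta$ is a location parameter. The functions $F_j$, $p_0$, $p_1$ and their derivatives are bounded and holomorphic on $|\mathrm{Im}\,\eta|<1$.

The weight in \eqref{eq:M} is bounded by $C$. Proposition~\ref{prop:shift} and Assumption~\ref{as:tight} therefore give
\begin{equation}\label{eq:tight}
\widetilde\P_t(|\eta_k|>u)\le C\tau(u),\qquad
\widetilde\P_t(|Y_k|\le1,\ |\eta_j|>u)\le C\tau(u).
\end{equation}
For the first bound we may take $a=0$, since all variables in $H$ come after $k$.

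We need three lemmas. The first concerns the empty cut.

\begin{lemma}\label{lem:first}
Suppose that $X_l$ has no target in $\an(k)$. Then $c|W_{lk}|\le|V_{lk}|\le C|W_{lk}|$. If $Y_k$ is not binary, then $w_{lk}=W_{lk}$, and the denominator of $w_{lk}$ is at least $c$ in absolute value. If moreover $W_{lk}\ne0$ and $X_l$ has no target in $\an(j)\cup\{j\}$, then $D\equiv0$.
\end{lemma}

\begin{proof}
Under $\widetilde\P_t$ we have $\eta_k=\zeta+W_{lk}t$, where the law of $\zeta$ is free of $t$. Thus $V_{lk}=W_{lk}\E F_k'(\zeta)$, and the formula for $w_{lk}$ follows from \eqref{eq:id}. The functions $F_k'(\eta)$ and $\E_\eta\psi^*(Y_k)$ have constant sign and are bounded away from zero on compact sets. The lower bounds follow from \eqref{eq:tight}.

In the last case $Y_j$ is not a descendant of $X_l$, and hence not of $Y_k$. The law of $(\zeta,T_j)$ is free of $t$, and given this pair, $Y_k$ has density $f_k(\cdot\mid\zeta+W_{lk}t)$. Now apply \eqref{eq:id}.
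\end{proof}

Call $(l,k,j)$ \emph{isolated} if $k$ precedes $j$, $W_{lk}\ne0$, and in the shifted model no variable other than $Y_k$ is both a descendant of $X_l$ and an ancestor of $Y_k$ or $Y_j$. Write $w=W_{lk}$, $\gamma=W_{lj}$ and $\delta=\widetilde U_{kj}$, and set
\[
d=\begin{cases}|\delta|+|\gamma|&\text{if $Y_k$ is discrete},\\ |w\delta+\gamma|&\text{if $Y_k$ is Gaussian}.\end{cases}
\]

\begin{lemma}[No cancellation]\label{lem:key}
If $(l,k,j)$ is isolated and $|w|\ge w_0>0$, then
\[
c\,d\le\sup_{|t|\le1}|D(t)|\le C\,d,
\]
where $c$ may also depend on $w_0$.
\end{lemma}

\begin{proof}
In the shifted model, condition on $X_l-t$, the other instruments, $h$, and the ancestors of $Y_k$ and $Y_j$ other than $Y_k$. By isolation, their joint law is free of $t$. There are functions $\zeta,\xi$ of these variables such that
\[
\eta_k=\zeta+wt,\qquad\eta_j=\xi+\delta Y_k+\gamma t .
\]
Write $F=F_j$. If $Y_k$ is Gaussian, then $Y_k=\zeta+wt+\sigma_kZ$ with an independent standard normal $Z$. Differentiation gives
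\[
D(t)=(w\delta+\gamma)\,\widetilde\E_t[g_0(Y_k)F'(\eta_j)].
\]
The first bound in \eqref{eq:tight} gives $\widetilde\P_t(|Y_k|\le1/4)\ge c$. By the second, $|\eta_j|\le C$ on at least half of this event. So the expectation lies in $[c,C]$, as required.

Now let $Y_k$ be discrete. Evaluate $p_0,p_1,\rho$ at $\zeta+wt$, and put $G_y=F(\xi+\delta y+\gamma t)$ and $\dot G_y=F'(\xi+\delta y+\gamma t)$. Then \eqref{eq:D} and \eqref{eq:rho} give
\begin{align}
D(t)&=\partial_t\E[p_0G_0+\kappa p_1G_1]+w(1-\kappa)\E[p_1G_1]\nonumber\\
&=\E\big[w\rho\,(G_1-G_0)+\gamma p_0\dot G_0+\kappa\gamma p_1\dot G_1\big].\label{eq:Dform}
\end{align}
The upper bound follows. For the lower bound we may assume $w>0$, since changing the signs of $w$, $\gamma$ and $t$ only changes the sign of \eqref{eq:Dform}.

The possible laws of $(\zeta,\xi)$ form a tight family. Indeed, $\zeta$ is tight by \eqref{eq:tight}, and since $p_0$ is decreasing,
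\[
p_0(u)\,\P(|\zeta|\le u,\ |\xi|>v)\le\widetilde\P_0(Y_k=0,\ |\eta_j|>v)\le C\tau(v).
\]
Suppose that the lower bound fails. Then there is a sequence of models with $d>0$ and $\sup_{|t|\le1}|D(t)|/d\to0$. Pass to a subsequence on which the two families are fixed, the law of $(\zeta,\xi)$ converges weakly, the bounded parameters $w,\delta,\gamma,\sigma_j$ converge, and $(\delta,\gamma)/d\to(\bar\delta,\bar\gamma)$. Keep the same letters for the limits. Then $|\bar\delta|+|\bar\gamma|=1$, and $D/d$ converges pointwise to
\[
\bar D(t)=\E\Big[w\bar\delta\rho\int_0^1F'(\xi+s\delta+\gamma t)\,ds+\bar\gamma p_0\dot G_0+\kappa\bar\gamma p_1\dot G_1\Big].
\]
This function is holomorphic on $|\mathrm{Im}\,t|<1/B$ and vanishes on $[-1,1]$. It therefore vanishes on $\mathbb R$.

\emph{Case $\gamma=0$.} As $t\to-\infty$, we have $p_0\to1$ and $\rho,p_1\to0$. Hence $\bar\gamma\,\E F'(\xi)=0$, and so $\bar\gamma=0$. Then $|\bar\delta|=1$, and $\bar D$ is the expectation of a variable of strict sign. This is a contradiction.

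\emph{Case $\gamma\ne0$.} Now $\bar D$ is a positive multiple of \eqref{eq:Dform} at the limiting parameters. Each term of \eqref{eq:Dform} is integrable in $t$, with a bound free of $(\zeta,\xi)$. Since $-w\rho G_0+\gamma p_0\dot G_0=\partial_t(p_0G_0)$, the integral of \eqref{eq:Dform} over $\mathbb R$ is
\[
\E\int\big(w\rho G_1+\kappa\gamma p_1\dot G_1\big)\,dt-1\{\gamma<0\}.
\]
We have $\int w\rho\,dt=1$ and $0<G_1<1$. So this number is positive if $\gamma>0$ and negative if $\gamma<0$, again a contradiction.
\end{proof}

\begin{lemma}[Uniform concentration]\label{lem:conc}
Let $\epsilon\le c$. With probability at least $1-\alpha$, every sample average entering $\widehat V$, $\widehat w$ or $\widehat D$ is within $C\epsilon$ of its population value. This holds simultaneously for all indices, all $|t|\le1$ and all $|a_{mi}|\le2B^2$.
\end{lemma}

\begin{proof}
Fix the variables, instruments and cut involved. Since $p\le q$, there are at most $Cq^{3\Delta+3}$ choices. The averaged function is $r_S\phi_\theta$, where $\theta=(t,a)$ ranges over a box of dimension at most $\Delta+1$. On its support, the variables that enter the shifts are bounded. Hence it is bounded by $C$ and is $C$-Lipschitz in $\theta$.

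Dudley's entropy bound and the bounded differences inequality (Vershynin, 2018) show that the largest deviation over such a class is at most $C\sqrt{(1+v)/n}$, with probability at least $1-e^{-v}$. A union bound proves the lemma under Assumption~\ref{as:design}(A).

Under (B), use $J=\lfloor c_2/\epsilon\rfloor$ equal bins on $[-L,L]$. Let $P_{lb}\ge c/J$ be the bin probabilities and $\widehat P_{lb}$ the frequencies in the first half of the sample. We have $\E\|\widehat P_l-P_l\|_2\le Cn^{-1/2}$. By bounded differences, $\max_l\|\widehat P_l-P_l\|_2\le C\epsilon$ with probability at least $1-\alpha/3$.

Let $z_l$ equal $\widehat P_{lb}/P_{lb}-1$ on bin $b$, and zero outside the bins. For a small constant $c_2$ we get $|z_l|\le1/2$ and $\E z_l(X_l)^2\le CJ\epsilon^2\le C\epsilon$, where expectations are over a new observation. Since the densities are Lipschitz, the estimated weight satisfies
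\[
\widehat r_S=r_S\Big\{1-\sum_{l\in S}z_l+O\Big(\epsilon+\sum_{l\in S}z_l^2\Big)\Big\}.
\]
Consequently,
\[
\E[(\widehat r_S-r_S)\phi_\theta]=-\sum_{l\in S}\sum_b(\widehat P_{lb}-P_{lb})\,\E[r_S\phi_\theta\mid X_l\in b]+O(\epsilon).
\]
Each inner sum is a centered average, over the first half, of a function that is bounded and Lipschitz in $\theta$. The preceding bound makes all these sums $O(\epsilon)$, with probability at least $1-\alpha/3$. Finally, $\widehat r_S\le C$, so the same bound applies to the second half given the first.
\end{proof}

We now prove the theorem on the event of Lemma~\ref{lem:conc}. Choose $\lambda_0$ so that, by Lemma~\ref{lem:first}, $|V_{lk}|\ge2\lambda_0$ for every strong valid instrument. The constants $C_1$ and $c_1$ are chosen last. Every bound $C\epsilon$ below is then less than $\min(\lambda,\lambda_0)/2$, and every bound $c\beta$ exceeds $2\lambda$. The moments are Lipschitz in $(t,a)$, so the grids cause errors of at most $C\epsilon$.

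We show by induction that, before each round:
\begin{itemize}
\item $\cR$ contains the parents of its members, and the reverse order of removal is a causal order of the removed variables;
\item conclusion (2) holds for the removed variables, and their outgoing edges are found exactly;
\item each estimate made so far satisfies $|\widehat a_{mi}-a^*_{mi}|\le A_{|\cC_{mi}|}\epsilon$.
\end{itemize}
The constants $0=A_0\le A_1\le\dots\le A_\Delta$ are defined in Step 2.

We shall use one consequence of Assumption~\ref{as:iv}(A) and (C). If $|W_{lk}|\ge c$ and $\delta=U_{kj}$, then
\begin{equation}\label{eq:gap}
d\ge c\beta\quad\text{unless}\quad U_{kj}=W_{lj}=0 .
\end{equation}

\textbf{Step 1.} Let $k$ have no child in $\cR$. By Lemma~\ref{lem:first}, $I_k$ contains every strong valid instrument of $Y_k$. So some $I_k$ is nonempty.

Conversely, take any $k\in\cR$ and $l\in I_k$, and fix a causal order. The instrument $X_l$ has a target in $\cR$, since otherwise $V_{lk}=0$. Its first target $k'$ in $\cR$ has $|V_{lk'}|\ge c\beta$, which forces $k'=k$. Lemma~\ref{lem:first} then gives $|W_{lk}|\ge c\lambda_0=:w_0$, and $|\widehat w_{lk}-W_{lk}|\le C\epsilon$ if $Y_k$ is not binary.

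Suppose that $\cR\setminus\{k\}$ contains a target of $X_l$ or a child of $k$, and let $j$ be the first one. Then $(l,k,j)$ is isolated with the empty cut. By Lemma~\ref{lem:key} and \eqref{eq:gap}, its score exceeds $\lambda$, a contradiction. Hence the chosen $k$ has no child in $\cR$, and it is the only target in $\cR$ of each member of $I_k$.

\textbf{Step 2.} List $\cR\setminus\{k\}$ in a causal order, then $k$, and then the removed variables in the order visited. This is a causal order. When $j$ is reached, assume inductively that all earlier decisions and error bounds are correct, that $I_k$ contains all strong valid instruments of $Y_k$, and that no member of $I_k$ has a target before $j$ other than $k$.

The cut $\cC_{kj}$ is then formed correctly. Attach the true values $a^*_{mi}$ to its pairs other than $(k,j)$. This removes the first edge, under (out), or the last edge, under (in), of every indirect path from $k$ to $j$. So $(l,k,j)$ is isolated for each $l\in I_k$. Let $d_l(a)$ be the corresponding value of $d$, in which $\delta=W_{l_jj}(a^*_{kj}-a)$.

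Let $s=|\cC_{kj}|$. Every other pair $(m,i)$ of this cut has $\cC_{mi}\subsetneq\cC_{kj}$, so its estimation error is at most $A_{s-1}\epsilon$. Put $\epsilon'=(1+A_{s-1})\epsilon$. Lemmas \ref{lem:key} and \ref{lem:conc} and the Lipschitz property give
\begin{equation}\label{eq:Q}
c\,d_l(a)-C\epsilon'\le Q_l(a)\le C\,d_l(a)+C\epsilon'\qquad(|a|\le2B^2).
\end{equation}

If $U_{kj}=0$, a strong valid instrument has $d_l(0)=0$. No edge is added, and $\widehat a_{kj}=0=a^*_{kj}$.

If $U_{kj}\ne0$, then \eqref{eq:gap} and \eqref{eq:Q} give $Q_l(0)>\lambda$ for all $l\in I_k$, so the edge is added. Since $|W_{l_jj}|\ge1/(2B)$, we have $|a^*_{kj}|\le2B^2$. For each $l\in I_k$ with $W_{lj}=0$, \eqref{eq:Q} gives first $Q_l(\widehat a^{(l)})\le C\epsilon'$ and then $|\widehat a^{(l)}-a^*_{kj}|\le C\epsilon'$. All these $l$ enter the median. If $Y_k$ is discrete, no other $l$ does, since it has $d_l(a)\ge\beta$ for every $a$. If $Y_k$ is Gaussian, they form a majority by Assumption~\ref{as:iv}(C). In both cases $|\widehat a_{kj}-a^*_{kj}|\le C\epsilon'$, and we set $A_s=C(1+A_{s-1})$.

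Whether or not the edge is present, $d_l(\widehat a_{kj})$ is now at most $C\epsilon'$ if $W_{lj}=0$, and at least $\beta-C\epsilon'$ otherwise. By \eqref{eq:Q}, Step 2(c) deletes exactly the instruments that target $j$. This completes the induction over $j$.

\textbf{Step 3.} The set $I_k$ now consists of valid instruments with $|W_{lk}|\ge w_0$, and it includes a strong one. For distinct $l,l'\in I_k$, we have $V^k_{l|l'}=W_{lk}\theta$ and $V^k_{l'|l}=W_{l'k}\theta$ with a common factor $\theta$. This factor is the mean of $F_k'(\eta_k)$ under the bounded weight $r_{\{l,l'\}}g(X_l)g(X_{l'})$, so $\theta\ge c$ by tightness. The ratio $|W_{lk}/W_{l'k}|$ is therefore estimated within a factor $4/3$. The strongest instrument meets the requirement of Step 3, and any instrument that meets it is at least half as strong. This proves (2) for $k$ and completes the induction.

Conclusions (1) and (2) follow. Conclusion (3) follows from $|\widehat a_{kj}-a^*_{kj}|\le A_\Delta\epsilon$ and $|\widehat w_{l_jj}-W_{l_jj}|\le C\epsilon$. \qed

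\subsection{Proof of Theorem~\ref{thm:lower}}

There are $J=p(p-1)\ge6$ models. The Kullback--Leibler divergence between two Bernoulli laws whose logits differ by at most $\beta$ is at most $\beta^2/8$. So the sample from each model has divergence at most $n\beta^2/8$ from the sample under the empty graph. By Fano's inequality, the average error probability is at least
\[
1-\frac{n\beta^2/8+\log2}{\log J}\ge1-\frac1{16}-\frac{\log2}{\log6}>\frac12 .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lattice}}

Let $J=\lfloor K/(2B)\rfloor$. We may assume $J\ge2$, since otherwise the claim is vacuous for large $C_1$. Let $b$ be the density of a sum of $J$ independent uniform variables on $[-1/(2K),1/(2K)]$, and take $g=g_0*b$.

The Fourier transform of $b$ vanishes to order $J$ at the nonzero multiples of $2\pi K$. By Poisson summation,
\[
K^{-1}\sum_{x\in K^{-1}\mathbb Z}b(x-t)P(x)=\int b(x-t)P(x)\,dx
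\]
for every $t$ and every polynomial $P$ of degree less than $J$. This is the classical reproduction property of splines (Strang and Fix, 1973).

Let $\Psi$ be holomorphic and bounded by $C$ on $|\mathrm{Im}\,x|<1/B$. The support of $b(\cdot-t)$ lies within $1/(4B)$ of $t$. On that support, $\Psi$ is within $C4^{-J}$ of its Taylor polynomial of degree $J-1$ at $t$. Both sides of the last display integrate $P$ against probability measures, so for $\Psi$ they differ by at most $C4^{-J}$. Convolving in $t$ with $g_0$ or $g_0'$ gives
\begin{equation}\label{eq:quad}
\Big|K^{-1}\sum_xg^{(i)}(x-t)\Psi(x)-\int g^{(i)}(x-t)\Psi(x)\,dx\Big|\le C4^{-J},\qquad i=0,1 .
\end{equation}

A binomial density satisfies $|f_j(y\mid z)|\le2^{B/2}f_j(y\mid\mathrm{Re}\,z)$ for $|\mathrm{Im}\,z|<1$. Each instrument occurs in at most $\Delta$ factors of \eqref{eq:model}. Hence, for $|\phi|\le1$, the function $\E[\phi(Y)\mid X_S=x_S]$ defined by \eqref{eq:model} meets the condition on $\Psi$ in each coordinate, the others being real.

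Split each moment used by the algorithm according to the boundedly many values of the variables in its shifts, and apply \eqref{eq:quad} to one coordinate at a time. Up to an error $C4^{-J}\le Ce^{-K/(2B)}$, the moment equals its counterpart in the model where $X_S$ is uniform on $[-L,L]^S$ and $X_{-S}$ keeps its law.

That model satisfies \eqref{eq:design} for this $S$. It also satisfies Assumption~\ref{as:tight} with $C\tau(u-C)$ in place of $\tau(u)$. Indeed, moving $x_S$ to the nearest lattice point changes the density \eqref{eq:model} by a bounded factor and each $\eta_j$ by a bounded amount, and the uniform probability of each lattice cell is at most $C$ times the mass of its lattice point. So Proposition~\ref{prop:shift} and Lemmas \ref{lem:first} and \ref{lem:key} apply to the counterparts.

By the first part of the proof of Lemma~\ref{lem:conc}, the sample moments are within $C(\epsilon+e^{-K/(2B)})$ of these counterparts, with probability at least $1-\alpha$. Steps 1--3 of Appendix B.4 now apply without change. \qed

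\end{document}
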